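\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\lang}{\mathcal L}
\newcommand{\alp}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\nul}{\varnothing}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inp}{in}

\title{Stable Limit Sets of Cellular Automata\\ and Subshifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A cellular automaton is stable when it reaches its limit set after finitely many steps. Ballier, Guillon and Kari conjectured that the limit set of a stable one-dimensional cellular automaton is always weakly conjugate to a subshift of finite type, meaning that each of the two is a factor of the other.
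We disprove this conjecture on the binary alphabet, and we determine exactly when it becomes true once cells are grouped into blocks: a computable endomorphism of a finite abelian group has to be nilpotent. Among the mixing sofic subshifts that satisfy this condition, stable limit sets are, up to grouping, precisely those that have a cover of finite type with no superfluous eigenvalue.
\end{abstract}

\section*{Introduction}

The limit set of a cellular automaton collects the configurations that have preimages of every order. Kari~\cite{kari} showed that no nontrivial property of this set can be decided from the local rule. Guillon and Richard~\cite{gr} showed that, surjectivity aside, this persists on the binary alphabet. These theorems speak about all limit sets without telling which subshifts they are. That question, recalled at the end of~\cite{gr}, is already hard for \emph{stable} automata, which reach their limit set in finite time. In this form it is one of Boyle's open problems in symbolic dynamics~\cite[Section~16]{boyleop}.

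Maass~\cite{maass} observed that a stable limit set is a mixing sofic subshift with a so-called receptive fixed point, and proved that this suffices for subshifts of almost finite type. His constructions go through a \emph{weak conjugacy} with a subshift of finite type, that is, through factor maps in both directions. Ballier, Guillon and Kari conjectured that every stable limit set is weakly conjugate to a subshift of finite type~\cite[Conjecture~1]{bgk}. Ballier~\cite{ballier} confirmed this when the automaton is right-closing almost everywhere on its limit set, and asked whether it can always be chosen so.

In this paper we refute the conjecture and find what is left of it. We give two binary counterexamples. The first one fails because of a fixed point, and this defect disappears when cells are grouped into blocks. The second one violates an arithmetical condition, which we call \emph{integrality}, and no grouping helps. Our main theorem says that there is no other obstruction: \emph{a stable limit set becomes weakly conjugate to a subshift of finite type after grouping if and only if it is integral}. Integrality is decidable. The same proof characterizes, up to grouping, the stable limit sets among all integral mixing sofic subshifts.

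Our invariants come from the core of a sofic subshift, due to Nasu~\cite{nasu}. Williams~\cite{williams} studied it further and showed that a sofic subshift may have no cover of finite type with the spectrum of its core. We keep track of the core as a lattice rather than as a vector space. A stable automaton then describes its limit set by a graph with integer weights, and the main work is to remove the negative ones. For this we use cancellation between signed sets, together with letters whose meaning depends on a neighboring hidden state, in the spirit of Ashley's resolving maps~\cite{ashley}.

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:prel} the obstructions to weak conjugacy. Section~\ref{sec:gaps} builds the stable automata needed for the counterexamples, and Section~\ref{sec:simul} builds weak conjugacies. The theorems are in Section~\ref{sec:main}, and Section~\ref{sec:conc} discusses what they leave open.

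\section{Definitions}
\label{sec:defs}

Subshifts are one-dimensional, and we follow~\cite{lm} for the standard notions. We write $\lang(X)$ for the language of $X$, and SFT for subshift of finite type. The \emph{power} $X^{(n)}$ is obtained by grouping the cells into consecutive blocks of $n$. A factor map $S\to X$ is \emph{steady} if it extends to a block map from some SFT containing $S$ into $X$.

\begin{definition}
A \emph{cellular automaton} is a block map $F:A^\Z\to A^\Z$. Its \emph{limit set} is $\Omega_F=\bigcap_tF^t(A^\Z)$. If $\Omega_F=F^t(A^\Z)$ for some $t$, we call it a \emph{stable limit set}.
\end{definition}

A stable limit set is mixing and sofic, and $F^t$ restricts to a steady factor map from it onto itself. From now on, $X$ is a mixing sofic subshift of entropy $\log\lambda>0$; the one-point subshift is a trivial case of our theorems. Recall that only $o(\lambda^n)$ words of $\lang(X)$ of length $n$ avoid a given word of $\lang(X)$.

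A word $w\in\lang(X)$ is \emph{synchronizing} if $uw,wv\in\lang(X)$ implies $uwv\in\lang(X)$. Its follower set $\out(w)$ is then called a \emph{row}, and its predecessor set $\inp(w)$ a \emph{column}. Rows and columns form finite sets $L$ and $C$. Letters act partially on them, by $\out(w)\cdot a=\out(wa)$ and $a\cdot\inp(w)=\inp(aw)$. A word $w$ is \emph{readable} from $\alpha$ if $\alpha\cdot w$ is defined. The action on rows is the Fischer automaton of $X$, an irreducible aperiodic graph.

Define a $0/1$ matrix $R$ by $R(\out(u),\inp(v))=1$ if and only if $uv\in\lang(X)$. We say that $\alpha$ \emph{contains} $\beta$ when $R(\alpha,\beta)=1$. For any word $w$,
\[R_w(\alpha,\beta):=R(\alpha\cdot w,\beta)=R(\alpha,w\cdot\beta),\]
where undefined terms count as $0$. We call \emph{frame} any $0/1$ matrix without zero row or column, together with partial actions that satisfy this identity.

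Letters act on $\Z^C$ by $(g\cdot a)(\beta)=g(a\cdot\beta)$. Let $T$ be the sum of these operators. It preserves the group $V$ generated by the rows of $R$, and the group $\bar V$ of integer vectors in the rational span of $V$.

\begin{definition}
The \emph{spectrum} of $X$ is the multiset of nonzero eigenvalues of $T$ on $V$. The subshift $X$ is \emph{integral} if $T$ is nilpotent on the finite group $\bar V/V$.
\end{definition}

Both are computable from a presentation of $X$. The spectral radius is $\lambda$, since $\sum_{|w|=n}R_w$ counts words. For an edge shift, $R$ is the identity and $T$ is the adjacency matrix. Passing to $X^{(n)}$ keeps $R$ and replaces $T$ by $T^n$, so it does not affect integrality. Finally, $\bar V$ is a direct summand of $\Z^C$. Hence, if $X$ is integral and $k$ is large, there is an integer $C\times L$ matrix $H_0$ such that
\begin{equation}\label{e:integral}
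gT^k=gH_0R\qquad\text{for all }g\in\bar V.
\end{equation}

\section{Preliminary results}
\label{sec:prel}

We need two classical facts. The first is a case of Boyle's extension lemma.

\begin{prop}[{\cite[Lemma~2.4]{boylelow}}]\label{p:ext}
If $Y$ is a mixing SFT with a fixed point, then every block map from a subshift of $A^\Z$ to $Y$ extends to $A^\Z$.
\end{prop}

As in~\cite{maass}, it is used as follows. Suppose that $g:X\to Y$ and $f:Y\to X$ are block maps with $fg(X)=X$. Extending $g$ gives a cellular automaton $F=fg$ on the alphabet $A$ of $X$, with $F(A^\Z)=F(X)=X$.

The second fact is the theory of magic words.

\begin{prop}[{\cite[Sections~8.1 and~9.1]{lm}}]\label{p:magic}
Consider an irreducible labeled graph that presents $X$ and whose edge shift has the entropy of $X$. Then no two distinct paths share their endpoints and their label. Moreover, there is a word $m=m'm''\in\lang(X)$ with the following property. Let $D$ be the set of vertices visited after $m'$ by paths labeled $m$. Whenever $mym\in\lang(X)$, the paths labeled $m''ym'$ from $D$ to $D$ define a permutation of $D$. This remains true when $m$ is extended on either side.
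\end{prop}

The next definition isolates the linear data carried by a factor map.

\begin{definition}
A \emph{model} of a frame is a finitely generated free abelian group $U$ on which the letters act, with a finite set $L'$ of vectors and a finite set $C'$ of integer linear forms. Each $v\in L'$ comes with a \emph{class} $\bar v\in L$, and each $\xi\in C'$ with a class $\bar\xi\in C$. All classes must occur, and:
\begin{itemize}
\item[(M1)] $v\xi=R(\bar v,\bar\xi)$ for $v\in L'$ and $\xi\in C'$;
\item[(M2)] for $v\in L'$, the vector $v\cdot a$ is an element of $L'$ of class $\bar v\cdot a$ if this class is defined, and is $0$ otherwise; symmetrically for $a\cdot\xi$.
\end{itemize}
We write $U_0$ for the group generated by the differences of elements of $L'$ of the same class. The model is \emph{local} if it has subgroups $U_\rho$, for $\rho\in L$, such that:
\begin{itemize}
\item[(M3)] $U_\rho$ contains the elements of $L'$ of class $\rho$; a form $\xi\in C'$ vanishes on $U_\rho$ unless $\rho$ contains $\bar\xi$; and $U_\rho\cdot a\subset U_{\rho\cdot a}$, the latter being $0$ if $\rho\cdot a$ is undefined;
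\item[(M4)] homomorphisms defined on the groups $U_\rho$ that agree on pairwise intersections always have a common extension to $U$.
\end{itemize}
\end{definition}

For a prime $p$, let $V_p$ be the span of the rows of $R$ in $\Fp^C$. Let $\nu_p(X)$ be the number of nonzero eigenvalues of $T$ on $V_p$, with multiplicity, in an algebraic closure. The inclusion of spectra in the next lemma is due to Nasu~\cite{nasu}.

\begin{lem}\label{l:model}
Let $\varphi:S\to X$ be a factor map between mixing sofic subshifts of equal entropy. Then the spectrum of $X$ is contained in that of $S$, and $\nu_p(X)\le\nu_p(S)$ for all $p$. Moreover, $X$ has a model $U$ such that:
\begin{enumerate}
\item the nonzero eigenvalues of the sum of the letters on $U$ form the spectrum of $S$;
\item words act on $U$ by finitely many operators, and for some $m\in\lang(X)$ every word of $\lang(X)$ containing $m$ acts modulo $U_0$ as $v\mapsto(v\xi)v'$, with $\xi\in C'$ and $v'\in L'$;
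\item if $\varphi$ is steady, then $U$ is local.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi$ read windows of length $k+1$. The \emph{word graph} has as vertices the words $z\in\lang(S)$ of length $k$. It has an edge labeled $\varphi(zs)$ from $z$ to the suffix $z'$ of $zs$, for each letter $s$ with $zs\in\lang(S)$. Let $V_S$ be the group $V$ of $S$, and put $U=\bigoplus_zV_S\cdot z$. A letter $a$ sends $g$ in the component $z$ to the sum, over the edges $zs$ labeled $a$, of $g\cdot s$ in the component $z'$.

Summing the components maps $U$ to $V_S$, and $g\mapsto(g\cdot z)_z$ maps $V_S$ to $U$. These maps intertwine the sums of the letters, and their two compositions are the $k$-th powers of these sums. This proves (1). The same argument applies to the quotient $U_p$ of $U$ obtained by reducing the entries of each component modulo $p$.

Let $\Gamma$ be the graph whose vertices are the pairs $(\alpha\cdot z,z)$, with $\alpha$ a row of $S$, and whose edges are induced by the word graph. Sending $(\alpha,z)$ to the row $\alpha$ in the component $z$ makes $U$ a quotient of the free group on the vertices, compatibly with the letters. Apply Proposition~\ref{p:magic} to $\Gamma$. Words act on vertices by $0/1$ matrices, hence on $U$ by finitely many operators.

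Extend $m$ so that it is synchronizing, and so that every word $w$ with $\varphi(zw)=m'$ for some $z$ is synchronizing in $S$. This is possible because nonsynchronizing words of length $n$ number $o(\lambda^n)$. For such a $w$, whether it leads from $\alpha$ to a given row depends on $\alpha$ only through the entry $(\alpha,\inp(w))$ of the matrix of $S$. So counting the paths labeled $m'$ that end at $q\in D$ defines a linear form $\xi_q$ on $U$, whose reduction modulo $p$ factors through $U_p$.

Let $L'$ consist of the vectors $q\cdot m''y$, for $q\in D$ and $my\in\lang(X)$, with class $\out(my)$. Let $C'$ consist of the forms $y\cdot\sum_{q\in D}\xi_q$, for $ym\in\lang(X)$, with class $\inp(ym)$. The permutation property gives (M1). Property (M2) holds because every path of $\Gamma$ has its label in $\lang(X)$. A word $ymy'$ acts as $v\mapsto\sum_{q}\bigl(v(y\cdot\xi_q)\bigr)(q\cdot m''y')$, and the vectors $q\cdot m''y'$ have the same class. This gives (2).

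By (M1) and (M2), the group generated by $L'$ maps onto $V$, compatibly with the letters. Likewise its image in $U_p$ maps onto $V_p$. The two comparisons of eigenvalues follow.

Assume now that $\varphi$ is steady. For $k$ large, every path of the word graph has its label in $\lang(X)$. Let $\Phi_z$ be the nonempty set of columns $\inp(y)$, where $y$ is a synchronizing label of a path leaving $z$. Let $U_\rho$ be the sum of the components $z$ such that $\rho$ contains all of $\Phi_z$.

If a path with synchronizing label $y$ ends at $z$, then $\out(y)$ contains $\Phi_z$. So each component lies in some $U_\rho$, which gives (M4), and each $v\in L'$ lies in $U_{\bar v}$. A form $\xi\in C'$ that is nonzero on the component $z$ has its class in $\Phi_z$. An edge labeled $a$ from $z$ to $z'$ gives $a\cdot\Phi_{z'}\subset\Phi_z$. This proves (M3).
\end{proof}

\begin{lem}\label{l:obstr}
If $X$ is weakly conjugate to an SFT $Y$, then they have the same spectrum and $X$ is integral.
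\end{lem}

\begin{proof}
We may take for $Y$ an edge shift. Lemma~\ref{l:model}, applied in both directions, gives the equality of spectra. Therefore $T$ has exactly $\nu_p(Y)$ nonzero eigenvalues on $V/pV$. Since $\nu_p(Y)\le\nu_p(X)$, it is nilpotent on the kernel of $V/pV\to V_p$. Division by $p$ identifies this kernel with the $p$-torsion of $\bar V/V$. An endomorphism of a finite abelian group that is nilpotent on the $p$-torsion for all $p$ is nilpotent.
\end{proof}

\section{Rewriting long gaps}
\label{sec:gaps}

We now build stable automata without going through a weak conjugacy. The subshifts of this section have long-range constraints only across runs of zeros, and some way of entering such a run lifts them. The automaton enters every long run in this way, which destroys the forbidden words. The difficulty is to stay surjective on $X$.

\begin{lem}\label{l:gaps}
Assume that ${}^\infty0^\infty$ is the only configuration of $X$ without a synchronizing word. Assume also that, for some synchronizing word $u$, the words $u0^k$ and $0^k$ have the same follower set for all large $k$. Then some cellular automaton $F$ on the alphabet $A$ of $X$ satisfies $F(A^\Z)=F(X)=X$.
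\end{lem}

\begin{proof}
Choose $p$ so that $0^p$ acts idempotently on rows. Let $L_0$ be the set of rows $\out(w)\cdot0^p$, where $w$ is synchronizing and ends with a nonzero letter. The follower sets of $0^k$ decrease with $k$, hence stabilize. By hypothesis, their final value is a row $\omega\in L_0$. Any word readable from a row of $L_0$ is readable from $\omega$.

Let $k$ be a large multiple of $p$. By compactness, a word of $\lang(X)$ having a nonzero letter with at least $k$ letters on each side is synchronizing. A \emph{site} is a position preceded by a word $a0^k$ with $a\ne0$, and a \emph{segment} is the word between two consecutive sites. The row at a site is in $L_0$ and is determined by the $2k+1$ preceding letters. The row after a segment depends only on the segment.

For $k$ large, there is a multiple $n$ of $p$ and there are pairwise distinct synchronizing segments of length $n$ as follows:
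\begin{itemize}
\item a segment $e$ leading from $\omega$ to $\omega$;
\item for each $\alpha\in L_0\setminus\{\omega\}$, segments $s_\alpha$ and $t_\alpha$ that are readable from $\alpha$, and segments $s'_\alpha$ and $t'_\alpha$ that are readable from $\omega$ but not from $\alpha$. The segments $s_\alpha,s'_\alpha$ lead to $\alpha$, and $t_\alpha,t'_\alpha$ lead to $\omega$.
\end{itemize}
To get them, start with a fixed word that settles readability and leads to a base row. Continue along two noncommuting synchronizing loops of coprime lengths, which can be done in many ways for each large length. End with a fixed word followed by $0^k$. It suffices that $k$ exceeds the runs of zeros met before this final one.

Put $b=0^n$, and call \emph{block} a segment that does not begin with $b$. The word between two sites factors uniquely into blocks and symbols $b$. A site preceded by the word $t_\alpha$ or $t'_\alpha$ is \emph{split at $\alpha$}; its row is $\omega$. The other sites are \emph{simple}. What follows a site is \emph{$\alpha$-like} if it begins with $s'_\alpha$ or with a block readable from $\alpha$. This depends only on its first $n+k$ letters.

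The block map $f$ copies everything, except that it may rewrite the $n$ letters after a site:
\begin{itemize}
\item at a simple site of row $\alpha\ne\omega$, it maps $s_\alpha\mapsto b$ and $b\mapsto t_\alpha$; it maps $t_\alpha\mapsto s_\alpha$ if what follows $t_\alpha$ is $\alpha$-like;
\item at a site split at $\alpha$, it maps $s'_\alpha\mapsto b$ and $b\mapsto t'_\alpha$; it maps $t'_\alpha\mapsto s'_\alpha$ if what follows $t'_\alpha$ is $\alpha$-like, and $t'_\alpha\mapsto b$ otherwise.
\end{itemize}
All tests are made on the original configuration.

Consider words over blocks and $b$ that end with $e$. Given $\alpha$, partition those readable from $\omega$ in two ways. Let $P$ be the words readable from $\alpha$, and $P^c$ the others. Let $P_1$ be the $\alpha$-like words, and $P_2$ the others. We claim that:
\begin{itemize}
\item from a simple site of row $\alpha$, the rewriting permutes $P$;
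\item from a site split at $\alpha$, it maps $P_1$ bijectively onto $P$, and $P_2$ bijectively onto $P^c$.
\end{itemize}
We argue by induction on the length. In both cases the rewriting permutes the words readable from the row of the site. So the same holds when everything up to and including the first block is copied, as happens after a symbol $b$ and at simple sites of row $\omega$. For $\alpha\ne\omega$, the induction hypothesis gives the following bijections:
\[
\begin{array}{l|llll}
\text{simple}&s_\alpha P\to bP&t_\alpha P_1\to s_\alpha P&t_\alpha P_2\to t_\alpha P^c&bP\to t_\alpha P\\
\text{split}&s'_\alpha P\to bP&t'_\alpha P_1\to s'_\alpha P&t'_\alpha P_2\to bP^c&b(P\cup P^c)\to t'_\alpha(P\cup P^c).
\end{array}
\]
Words that begin with any other block keep that block. In the second line, only the first source set is $\alpha$-like. Since $b$ fixes $\alpha$ and $\omega$, the images add up to the claimed sets. The configurations ${}^\infty e\,w\,e^\infty$ are dense in $X$, so $f(X)=X$.

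Let $Y$ be the SFT of configurations whose factors of length $K$ are in $\lang(X)$, for $K$ large. It is mixing, it has a fixed point, and $f$ is defined on it. In $Y$, a block that starts at a site is readable from the row of that site, because synchronizing words occur along it with bounded gaps. A block preceded by $b$ is only known to be readable from $\omega$.

Run the induction again on these more general words, with inclusions in place of bijections. The only change is that $bP\to t_\alpha P$ becomes $b(P\cup P^c)\to t_\alpha(P\cup P^c)$, and these images are still readable from $\alpha$. By density, $f(Y)\subset X$. We conclude by applying Proposition~\ref{p:ext} to the inclusion $X\subset Y$.
\end{proof}

\section{Finite-type simulation}
\label{sec:simul}

The aim of this section is to turn a local model into a weak conjugacy. We first represent integer vectors by sets. Let $J$ be a set of $r+1$ elements of sign $\varepsilon=+1$ and $r$ elements of sign $\varepsilon=-1$. For a finite set $E$ and $g\in\Z^{E\times J}$, put $\pi(g)(x)=\sum_j\varepsilon(j)g(x,j)$. Given a subgroup $\Lambda\subset\Z^E$, a \emph{$\Lambda$-set} is a nonempty set $i\subset E\times J$ with $\pi(\one_i)\in\Lambda$.

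\begin{lem}\label{l:signs}
For $r$ large, the indicators of the $\Lambda$-sets generate $\pi^{-1}(\Lambda)$, and all relations between them follow from the relations $\one_i+\one_{i'}=\one_{i\sqcup i'}$.
\end{lem}

\begin{proof}
Call \emph{dipole} a pair $\{(x,j),(x,j')\}$ with opposite signs. For each $x$, the dipoles are the edges of a complete bipartite graph. So they generate $\ker\pi$, and the relations between them come from $4$-cycles, which are equalities between disjoint unions. Let $\Gamma$ be the group generated by the $\Lambda$-sets, modulo disjoint unions and dipoles. It remains to show that $\pi$ induces an isomorphism $\Gamma\to\Lambda$.

Every $\Lambda$-set is a disjoint union of dipoles and of a set that contains no dipole. In a set of the latter kind, we can replace $(x,j)$ by another element $(x,j')$ of the same sign: add a dipole containing $(x,j')$, then remove one containing $(x,j)$. So the image in $\Gamma$ of a set $i$ depends only on $g=\pi(\one_i)$; call it $[g]$. It is defined for all $g\in\Lambda$ with entries between $-r$ and $r+1$. Choosing disjoint representatives, we get $[g]+[g']=[g+g']$ whenever all three are defined.

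By Dickson's lemma, there is a finite set $\mathcal G=-\mathcal G\subset\Lambda$ such that each $g\in\Lambda$ is a sum of elements of $\mathcal G$ with no cancellation in any coordinate. This is the Graver basis~\cite{graver}. The partial sums stay in the range of $g$, so $\mathcal G$ generates $\Gamma$. The relations between the elements of $\mathcal G$ in $\Lambda$ are finitely generated. Each generating relation holds in $\Gamma$ once $r$ bounds its terms and partial sums.
\end{proof}

Consider a frame, a finite set $B$ of words, and a nonnegative integer $C\times L$ matrix $N$. The alphabet $\alp(B,N)$ consists of the elements of $B$, called \emph{transparent} letters, and of $N(\beta,\alpha)$ \emph{typed} letters $a$ with input $\inp(a)=\beta$ and output $\out(a)=\alpha$, for each $\beta$ and $\alpha$. A word over it has the form $u_0a_1u_1\cdots a_tu_t$, where the $a_i$ are typed and the \emph{stretches} $u_i\in B^*$ may be empty. It is \emph{legal} between $\alpha$ and $\beta$ if
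\[R_{u_i}(\out(a_i),\inp(a_{i+1}))=1\qquad(0\le i\le t),\]
with the conventions $\out(a_0)=\alpha$ and $\inp(a_{t+1})=\beta$.

Only transparent letters carry long-range constraints. The next lemma produces them from typed ones by a local rule. We write $\|\cdot\|$ for the sum of the absolute values of the entries.

\begin{lem}\label{l:trade}
Let $U$ be a local model of a frame. There is a constant $\kappa$ with the following property. Suppose that a set of words $B$ and a map $h:C'\times L'\to\Z$ satisfy
\begin{equation}\label{e:trade}
\sum_{b\in B}v\cdot b\equiv\sum_{\xi,v'}h(\xi,v')\,(v\xi)\,v'\pmod{U_0}\qquad\text{for all }v\in U.
\end{equation}
Let $H(\beta,\alpha)$ be the sum of $h$ over the pairs of classes $(\beta,\alpha)$, and let all entries of $N$ be at least $\kappa(|B|+\|H\|)$. Then, for all $\alpha$ and $\beta$, there is a length-preserving bijection from the words over $\alp(\emptyset,N+H)$ that are legal between $\alpha$ and $\beta$ to those over $\alp(B,N)$. Each letter of the image is a fixed function of the corresponding letter and its two neighbors, with $\alpha$ and $\beta$ serving as neighbors at the ends.
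\end{lem}

\begin{proof}
\emph{Tiles.} Let $\tilde C=C'\times J$, and give $(\xi,j)$ the class $\bar\xi$. For a row $\rho$, let $\tilde\rho\subset\tilde C$ be the set of elements whose class is contained in $\rho$. Put $\Lambda_\rho=\{(v\xi)_\xi\mid v\in U_\rho\}$, and call \emph{$\rho$-tiles} the $\Lambda_\rho$-sets included in $\tilde\rho$. Take $r$ large enough for Lemma~\ref{l:signs} to apply to all the groups $\Lambda_\rho\cap\Lambda_{\rho'}$, each on the forms whose class is contained in both rows.

Let $I$ be the set of all tiles. A \emph{partition of $\rho$} is a partition of $\tilde\rho$ into $\rho$-tiles, seen as a row vector in $\Z^I$. The signs add up to $1$, so $\tilde\rho$ is a $\rho$-tile by (M1) and (M3). Hence the complement of a $\rho$-tile in $\tilde\rho$ is a $\rho$-tile or is empty. In particular, every tile belongs to a partition. Let $K\subset\Z^I$ be generated by the differences of two partitions of the same row. It contains the relations of disjoint union between $\rho$-tiles.

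Words act on $\tilde C$ by $b\cdot(\xi,j)=(b\cdot\xi,j)$, and on tiles by $i\cdot b=\{c\mid b\cdot c\in i\}$, the empty set counting as $0$. By (M3), $\rho$-tiles go to $(\rho\cdot b)$-tiles or to $0$, and $K$ is preserved. Let $D$ be the $I\times I$ matrix of the sum of the actions of all $b\in B$.

For $c\in\tilde C$, let $q_c$ be the column vector that indicates the tiles containing $c$. Let $e_i$ be the unit column vector of the tile $i$. Fix an element $c_\beta$ in each class $\beta$, and put
\[D_H=\sum_{\beta,\alpha}H(\beta,\alpha)\,q_{c_\beta}e_{\tilde\alpha}^{\top}.\]
Call \emph{elementary} the matrices $e_i(p'-p)$, where $p,p'$ are partitions of the same row, and the matrices $(q_{c'}-q_c)e_j^\top$, where $c,c'$ have the same class.

\emph{The matrix $D_H-D$ is a sum of elementary matrices.} By Lemma~\ref{l:signs}, $\one_i\mapsto i$ defines a homomorphism $\theta_\rho$ to $\Z^I/K$ on the group of vectors $g$ supported in $\tilde\rho$ with $\pi(g)\in\Lambda_\rho$. These homomorphisms agree on intersections, since the intersections are generated by common tiles. In particular, they define a homomorphism $\theta'$ on $\ker\pi$.

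For $f\in\Z^{C'}$, put $\hat f(\xi,j)=f(\xi)$, so that $\pi(\hat f)=f$. By (M4), there is a homomorphism $\theta:U\to\Z^I/K$ that sends $v\in U_\rho$ to $\theta_\rho(\hat f)$, where $f=(v\xi)_\xi$. On each $U_\rho$ it commutes with the action of words. It sends every element of $L'$ of class $\alpha$ to the tile $\tilde\alpha$, so it vanishes on $U_0$.

Let $i$ be a $\rho$-tile and $g=\one_i$. Choose $v\in U_\rho$ with $\pi(g)=(v\xi)_\xi$. Then $i\equiv\theta(v)+\theta'(g-\widehat{\pi(g)})$ modulo $K$. By~\eqref{e:trade}, the row $i$ of $D$ is congruent modulo $K$ to $\Psi(g)$, where
\[\Psi(g)=\sum_{\xi,v'}h(\xi,v')\,\pi(g)(\xi)\,\theta(v')+\theta'\bigl(g-\widehat{\pi(g)}\bigr)D.\]
This formula defines a homomorphism $\Psi$ on all of $\Z^{\tilde C}$. The row $i$ of $D_H$ is $\Psi_H(\one_i)$, where $\Psi_H(g)=\sum H(\beta,\alpha)g(c_\beta)\tilde\alpha$.

The maps $\Psi$ and $\Psi_H$ agree modulo $K$ on the vectors that are constant on each class. So their difference is a sum of maps $g\mapsto(g(c')-g(c))x$, with $c,c'$ of the same class and $x\in\Z^I/K$. Thus $D_H-D$ is a sum of elementary matrices of the second kind, plus a matrix with rows in $K$. The latter is a sum of elementary matrices of the first kind. Elementary matrices form a fixed finite set, closed under negation, so $O(|B|+\|H\|)$ terms suffice.

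\emph{Two graphs.} Equip each typed letter with an element $c$ of its input class and a partition $p$ of its output. It labels an edge from the tile $i$ to the tile $j$ whenever $c\in i$ and $j\in p$. By default, $c=c_\beta$ and $p=\{\tilde\alpha\}$.

For each elementary term we reserve a different letter, common to both alphabets; this is possible if $\kappa$ is large. For a term $e_i(p'-p)$, the letter has partition $p$ and some $c\in i$. For a term $(q_{c'}-q_c)e_j^\top$, it has element $c$ and some partition $p\ni j$. This defines a first graph on $I$, labeled by $\alp(\emptyset,N+H)$.

The second graph is labeled by $\alp(B,N)$. It has an edge $i\to i\cdot b$ for each transparent letter $b$, and its reserved letters are \emph{twisted}. In the first case, $p'$ replaces $p$ on the edges leaving $i$. In the second case, $c'$ replaces $c$ on the edges entering $j$. By construction, the two graphs have the same adjacency matrix. Fix a bijection between their edges that preserves endpoints.

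In each graph, consider the paths from the tile $\tilde\alpha$ to a tile containing $c_\beta$. Along a stretch $u$ that lies between a partition $p$ and an element $c$, a path must start at the tile of $p$ containing $u\cdot c$. This tile exists exactly when the stretch satisfies the legality condition. A twisted letter makes one of its two adjacent stretches depend on the other, but never both ways. The dependencies therefore have no cycle. So a legal word labels exactly one such path, and an illegal word labels none.

In the first graph, stretches are empty and nothing is twisted, so each tile of the path is determined by the two adjacent letters. The bijection between edges now gives the result.
\end{proof}

For the rest of the section, we assume that $X$ is integral and that $\varphi:S\to X$ is a steady factor map, where $S$ is mixing sofic with the same spectrum as $X$. Let $U$ and $m$ be given by Lemma~\ref{l:model}.

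Choose a synchronizing loop at each row and at each column. Extend $m$ so that it is synchronizing and occurs in none of the corresponding periodic configurations. Call \emph{plain} the words of $\lang(X)$ that avoid $m$. Then every row and every column comes from plain synchronizing words of all large lengths. Let $B_\ell$ be the set of plain words of length $\ell$, so that $|B_\ell|=o(\lambda^\ell)$.

\begin{lem}\label{l:linear}
For all large $\ell$, equation~\eqref{e:trade} holds for $B=B_\ell$, with $\|h\|=O(|B_\ell|)$. The corresponding matrix $H$ satisfies $RHR=\sum_{b\in B_\ell}R_b$.
\end{lem}

\begin{proof}
Let $\Theta$ be the sum of the letters on $U$. Let $U'$ be the group of those $v$ for which $v\xi$ depends only on $\bar\xi$. Such a $v$ defines a vector of $\Z^C$, compatibly with the letters; let $U''$ be the kernel of this map. Its image contains $V$, whose spectrum accounts for all nonzero eigenvalues of $\Theta$. So, for $k$ large, $\Theta^k$ vanishes on $U''$ and maps $U$ to elements of $U'$ whose vector is in $\bar V$.

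Take $H_0$ as in~\eqref{e:integral}, and choose $\xi_\beta\in C'$ and $v_\alpha\in L'$ in each class. Then $v\Theta^{2k}$ and $\sum H_0(\beta,\alpha)(v\Theta^k\xi_\beta)v_\alpha$ define the same vector. Hence, for $\ell\ge3k$,
\[v\Theta^\ell=\sum_{\beta,\alpha}H_0(\beta,\alpha)\,\bigl(v(\Theta^k\xi_\beta)\bigr)\;v_\alpha\Theta^{\ell-2k}.\]
By (M2), this is an integer combination of maps $v\mapsto(v\xi)v'$. Subtracting the words that contain $m$, by Lemma~\ref{l:model}(2), gives~\eqref{e:trade}.

This equation is a fixed linear system in $h$, whose constant term is a sum of $|B_\ell|$ operators from a finite set. So it has a solution of size $O(|B_\ell|)$. Taking $v=v_\alpha$ and applying $\xi_\beta$ gives the last identity.
\end{proof}

We now recode a power of $X$ so that transparent letters occur only at rare cuts. Take $n$ large, then $\ell$ much larger, and write $B=B_\ell$. Cut a configuration at the multiples of $\ell$. At a cut, let $s$ and $t$ be the words of length $n$ on its left and on its right. The cut is \emph{deep} if both are plain. Otherwise it has a \emph{state}: this is the row $\out(s)$ if $s$ is not plain, and the column $\inp(t)$ if only $s$ is plain.

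A \emph{letter} is now a word $w$ between two consecutive cuts, together with the state or the mark ``deep'' of each of them. This recoding is a conjugacy of $X^{(\ell)}$. The letters with $w$ plain and two deep cuts are the transparent ones, and we identify them with $B$.

Every other letter is typed. Its input is its left state, if there is one. If its left cut is deep, its input is a \emph{deep column}: this is $\inp(w)$ if $w$ is not plain, and $w\cdot\beta$ if $w$ is plain with right state $\beta$. Its output is defined symmetrically, as a state or a \emph{deep row}. Each state comes with an adjacent synchronizing word. So a sequence of letters with matching cuts, and without infinite runs of deep cuts, is a configuration if and only if each maximal run of deep cuts is legal. Here legality is meant between the output of the letter that enters the run and the input of the letter that leaves it.

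Let $N(x,y)$ be the number of typed letters with input $x$ and output $y$. By mixing and the choice of $m$, all these numbers are at least $c_n\lambda^\ell$, with $c_n>0$ independent of $\ell$. Let $G$ be obtained from $N$ by adding $H$ to the entries indexed by a deep column and a deep row.

Let $Y$ be the following SFT. It has $G(x,y)$ letters with input $x$ and output $y$. Two consecutive letters must either share a state, or meet at a deep row $\alpha$ and a deep column $\beta$ with $R(\alpha,\beta)=1$. It has the same letters as $X^{(\ell)}$, except between two deep cuts.

\begin{lem}\label{l:cover}
For $n$ large and $\ell$ large enough, $Y$ factors onto $X^{(\ell)}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:trade} inside each run of deep cuts, and copy the other letters. Its hypothesis holds because $|B|+\|H\|=o(\lambda^\ell)$. This is a block map, and it is a bijection between the configurations without infinite runs of deep cuts. These are dense on both sides.
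\end{proof}

In the other direction, a block map cannot see whether a long stretch satisfies its constraint. We shall manufacture, out of typed letters, the stretches that violate it, and send both kinds to the same unconstrained stretches.

\begin{lem}\label{l:factor}
For $n$ large and $\ell$ large enough, $X^{(\ell)}$ factors onto $Y$.
\end{lem}

\begin{proof}
\emph{The complementary frame.} Add a row $\nul$ and a column $\nul$ to the frame of $X$, and call the new sets $L^+$ and $C^+$. Let $R$ vanish on them. Let all letters fix them, and let undefined actions lead to them. Then $R'=1-R$, taken entrywise, is a frame whose row $\nul$ contains every column.

The group generated by the rows of $R'$ is a local model of this frame. Take for $L'$ the rows and for $C'$ the coordinates. Attach the whole group to the row $\nul$, and to every other row the group that it generates.

Let $E_{\beta\alpha}$ denote matrix units, and put
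\[Z_{\beta\alpha}=E_{\beta\alpha}-E_{\beta\nul}-E_{\nul\alpha}+E_{\nul\nul},\qquad H'=|B|\,E_{\nul\nul}-\sum_{\beta,\alpha}H(\beta,\alpha)Z_{\beta\alpha}.\]
We have $R'Z_{\beta\alpha}R'=RE_{\beta\alpha}R$, and $R'E_{\nul\nul}R'$ is the all-one matrix. So $R'H'R'=\sum_{b\in B}R'_b$, and~\eqref{e:trade} holds for this model with $h=H'$.

\emph{Labels.} Fix a state $o$ that is a row. Extend $G$ to the input $\nul$ and the output $\nul$ by duplicating some deep column and some deep row. We may assume that, for every input $x$ and every output $y$,
\begin{equation}\label{e:small}
\sum_{\alpha\in L^+}G(x,\alpha)\le\tfrac12G(x,o),\qquad\sum_{\beta\in C^+}G(\beta,y)\le\tfrac12G(o,y),
\end{equation}
where $\alpha$ and $\beta$ are deep.

Indeed, take a letter with input $x$ and deep output, and write its word as $ws$ with $|s|=n$. Apart from $o(\lambda^\ell)$ exceptions, $w$ contains $m$. We can then replace $s$ by any nonplain word of length $n$ that leads to $o$, and obtain a letter with input $x$ and output $o$. There are at least $c\lambda^n$ choices, with $c>0$ independent of $n$, and each result is obtained at most $|B_n|=o(\lambda^n)$ times. This gives the first inequality. For the second, replace the prefix of length $n$ by any word that is readable from $o$ and can precede the rest.

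Thanks to~\eqref{e:small}, we can give \emph{labels} in $L^+$ to some letters with output $o$, and labels in $C^+$ to some letters with input $o$, so that:
\begin{itemize}
\item for every input $x$, exactly $G(x,\alpha)$ letters from $x$ to $o$ have output label $\alpha$;
\item for every output $y$, exactly $G(\beta,y)$ letters from $o$ to $y$ have input label $\beta$;
\item exactly $G(\beta,\alpha)$ letters from $o$ to $o$ have both labels $\beta$ and $\alpha$.
\end{itemize}
In $Y$, the label $\alpha\in L$ and the deep row $\alpha$ now receive equally many letters from each input, whether it is labeled or not. The symmetric statement holds for columns. So we can pair the letters of $Y$ in a way that lets us \emph{switch} either end of a letter between a deep row or column and the corresponding label, independently of the other end.

\emph{The map outside runs.} In $X^{(\ell)}$, call the deep cuts \emph{true}. A cut of state $o$ that bears two labels $\alpha,\beta$ is \emph{false} if $R(\alpha,\beta)=0$, and is a \emph{copy} otherwise. In $Y$, call \emph{open} the cuts of state $o$ that bear two labels.

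Our map turns copies into deep cuts, turns true and false cuts into open cuts, and keeps the other cuts. It switches the ends of letters accordingly, except for the letters inside a maximal run of true or false cuts.

Such a run is entered with some $\alpha\in L^+$ and left with some $\beta\in C^+$. A run of open cuts may contain any word over the set $W$ of letters with two labels. So it remains to find a local bijection from the possible contents of a run, including the kinds of its cuts, to the words over $W$. The map will then be a bijection between the configurations without infinite runs, and hence onto.

\emph{The map inside runs.} The letters inside a run of false cuts form a legal word over $\alp(\emptyset,G)$ in the frame $R'$. First apply Lemma~\ref{l:trade} to replace it by a legal word over $\alp(B,G-H')$.

A run now consists of typed letters separated by stretches. A stretch $u$ between an output $\alpha$ and an input $\beta$ is true if $R_u(\alpha,\beta)=1$, and false otherwise. According to the kinds $\mathsf t,\mathsf f$ on their left and on their right, the typed letters are counted by
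\begin{equation}\label{e:counts}
\mathsf{tt}:\ G-H,\qquad\mathsf{tf}:\ G,\qquad\mathsf{ft}:\ G,\qquad\mathsf{ff}:\ G-H'.
\end{equation}
Here the entries with $\nul$ on a true side are omitted.

Let $|B|$ letters of $W$ with labels $(\nul,\nul)$ stand for the transparent letters of both kinds. Give every other letter of $W$ two inputs $\beta_{\mathsf t},\beta_{\mathsf f}$ and two outputs $\alpha_{\mathsf t},\alpha_{\mathsf f}$, by default equal to its labels. For each left kind $i$ and right kind $j$, it will stand for one typed letter with input $\beta_j$ and output $\alpha_i$, unless this puts $\nul$ on a true side.

For each $(\beta,\alpha)$ with $H(\beta,\alpha)>0$, perform $H(\beta,\alpha)$ times the following three changes, always on fresh letters.
\[
\begin{array}{c|c|c|c|c}
\text{labels}&\text{change}&\mathsf{tt}&\mathsf{tf}&\mathsf{ff}\\\hline
(\beta,\alpha)&\alpha_{\mathsf t}:=\nul&-E_{\beta\alpha}&E_{\beta\nul}-E_{\beta\alpha}&0\\
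(\nul,\alpha)&\beta_{\mathsf f}:=\beta&0&E_{\beta\alpha}&E_{\beta\alpha}-E_{\nul\alpha}\\
(\beta,\nul)&\beta_{\mathsf f}:=\nul&0&-E_{\beta\nul}&E_{\nul\nul}-E_{\beta\nul}
\end{array}
\]
The table shows the effect on the counts; those of kind $\mathsf{ft}$ do not change. The total is $-E_{\beta\alpha}$ for $\mathsf{tt}$, zero for $\mathsf{tf}$, and $Z_{\beta\alpha}$ for $\mathsf{ff}$. When $H(\beta,\alpha)<0$, exchange the old and the new value in each change, which reverses its effect. There are enough letters, since $|B|+\|H\|=o(\lambda^\ell)$.

The resulting counts are exactly~\eqref{e:counts}. So we can map each typed letter of each kind to a letter of $W$ that stands for it, filling every place exactly once.

Finally, take a word over $W$ between $\alpha$ and $\beta$. A preimage is the same as a choice of a kind for each stretch that agrees with the value of $R_u$ between the adjacent output and input. Every letter has $\beta_{\mathsf t}=\beta_{\mathsf f}$ or $\alpha_{\mathsf t}=\alpha_{\mathsf f}$. So, as in Lemma~\ref{l:trade}, the dependencies between stretches have no cycle, and there is exactly one preimage.
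\end{proof}

\section{Stable limit sets}
\label{sec:main}

We begin with the counterexamples. For a set $\mathcal S$ of positive integers, consider the binary subshift that forbids $11$ and all words $0010^g1$ with $g\notin\mathcal S$. Let $X_1$ be the subshift given by $\mathcal S=\{1\}\cup\{g\equiv0\bmod2\}$, and $X_2$ the one given by $\mathcal S=\{1\}\cup\{g\equiv\pm2\bmod6\}$.

\begin{thm}\label{t:counter}
Each of $X_1$ and $X_2$ is the limit set of a cellular automaton on $\{0,1\}$, reached in one step. The subshift $X_1$ is integral, but it is not weakly conjugate to an SFT. The subshift $X_2$ is not integral, and none of its powers is weakly conjugate to an SFT.
\end{thm}

\begin{proof}
Both subshifts are mixing and sofic. The words $101$ and $001$ are synchronizing, and every occurrence of $1$ ends one of them. The words $0^k$ are not synchronizing. So Lemma~\ref{l:gaps} applies with $u=101$.

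Let $q=2$ for $X_1$ and $q=6$ for $X_2$. For $j\in\Z/q\Z$, let $e_j\in\Z^C$ indicate the columns of the synchronizing words that can follow $10100$ and begin with $0^g1$, where $g\equiv j$. These vectors have disjoint supports. They satisfy $e_j\cdot0=e_{j-1}$ and $e_j\cdot1\in V$. The group $V\cdot00$ is generated by the rows of the words $1010^i$ and $0010^i$, for $i\ge2$. The first of these rows is $\sum_je_j$. The others are the vectors $e_j$ in $X_1$, and the vectors $e_{j+2}+e_{j+4}$ in $X_2$.

In $X_1$, the letter $0$ swaps $e_0$ and $e_1$, and the letter $1$ acts nilpotently. So $T$ has trace $0$. By Lemma~\ref{l:obstr}, a weakly conjugate SFT would have no fixed point, although it contains the image of ${}^\infty0^\infty$. Every long word of $X_1$ is synchronizing or ends with $00$, and in both cases it maps $\bar V$ into $V$. So $X_1$ is integral.

In $X_2$, put $g=e_0+e_2+e_4$. Then $2g$ is a sum of three rows, so $g\in\bar V$. We have $g\cdot0=\sum_je_j-g$ and $g\cdot1\in V$, hence $gT\equiv g$ modulo $V$. If $g$ were in $V$, then $g=g\cdot0^6$ would be in $V\cdot00$. But all generators of that group have an even sum of coefficients. So $X_2$ is not integral, and Lemma~\ref{l:obstr} applies to all its powers.
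\end{proof}

This disproves the conjecture of Ballier, Guillon and Kari. It also answers Ballier's question. By~\cite{ballier}, a stable automaton that is right-closing almost everywhere on its limit set makes this set factor onto its Fischer cover, which is impossible for $X_1$ and $X_2$.

The main result shows that these two examples exhaust the ways in which the conjecture can fail: either grouping repairs it, or the subshift is not integral.

\begin{thm}\label{t:main}
For a mixing sofic subshift $X$, the following are equivalent:
\begin{enumerate}
\item some power of $X$ is weakly conjugate to an SFT;
\item $X$ is integral, and some power of $X$ is a stable limit set;
\item $X$ is integral, and some power of $X$ is a factor of a mixing SFT that has the same spectrum as this power.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The SFT is mixing, being a factor of a mixing subshift, and Lemma~\ref{l:obstr} gives (3). In a further power the SFT has a fixed point, so Proposition~\ref{p:ext} gives (2).

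Assume (2) or (3), and replace $X$ by the power in question. We get a steady factor map onto $X$ from a mixing sofic subshift with the same spectrum, namely $X$ itself or the SFT. Lemmas~\ref{l:cover} and~\ref{l:factor} give (1).
\end{proof}

\begin{cor}
A stable limit set has a power that is weakly conjugate to an SFT if and only if it is integral. In particular, this can be decided from any presentation of the limit set.
\end{cor}

The theorem also yields stable limit sets with no assumption of almost finite type. If the rows of $R$ are linearly independent, then the Fischer cover has the spectrum of $X$, and we obtain the following.

\begin{cor}
If $X$ is integral and the rows of $R$ are linearly independent, then some power of $X$ is a stable limit set. This holds in particular when $R$ is invertible over $\Z$.
\end{cor}

\section{Perspectives}
\label{sec:conc}

Our results settle the conjecture of Ballier, Guillon and Kari, both as stated and up to grouping. They solve only part of the characterization problem. Theorem~\ref{t:main} describes stable limit sets up to grouping and among integral subshifts, and its third condition is an existence statement for which we claim no algorithm.

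The subshift $X_1$ shows that grouping cannot simply be dropped, and its defect is visible in its spectrum. One may ask whether an integral stable limit set is itself weakly conjugate to an SFT as soon as its spectrum is that of a mixing SFT with a fixed point.

Outside the integral case, Lemma~\ref{l:gaps} is our only construction. It leaves the configuration ${}^\infty0^\infty$ in place, and in $X_2$ it is the letter $0$ that keeps $T$ from being nilpotent on $\bar V/V$. A full characterization will have to describe how a steady map can act on this finite group when the configurations without synchronizing words have positive entropy.

\end{document}
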